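\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Ergodicity and symmetric structures]{Ergodicity of Banach spaces with a subsymmetric basis or a symmetric decomposition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferenczi and Rosendal conjectured that every separable Banach space not isomorphic to a Hilbert space is ergodic, and so has continuum many pairwise non-isomorphic subspaces. We prove this for all spaces with a subsymmetric basis and all spaces with a symmetric Schauder decomposition. The proof rests on a common approximate eigenvector for the shift operators that represent the doubling operator on dyadic blocks. It follows that the conjecture holds for all separable rearrangement invariant spaces, and that $\ell^2(E)$ is ergodic for every separable non-Hilbertian space $E$.
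\end{abstract}

\maketitle

\section{Introduction.}

In 1932, Banach asked whether an infinite-dimensional space that is isomorphic to all of its infinite-dimensional closed subspaces must be isomorphic to $\ell^2$. Some sixty years later, an affirmative answer came from the work of Gowers \cite{Go} and of Komorowski and Tomczak-Jaegermann \cite{KT1}. This led to the question of how many non-isomorphic subspaces any other space must have. Ferenczi and Rosendal \cite{FR} proposed the following way to count them. All spaces below are real, and \emph{Hilbertian} means isomorphic to a Hilbert space.

\begin{defin}
A separable Banach space $X$ is \emph{ergodic} if there is a Borel map $A\mapsto Y_A$ from $2^{\N}$ to the set of closed subspaces of $X$, with its Effros Borel structure, such that $Y_A$ and $Y_B$ are isomorphic exactly when $A\triangle B$ is finite.
\end{defin}

An ergodic space has continuum many pairwise non-isomorphic subspaces, and a separable space with an ergodic subspace is ergodic. The conjecture of \cite{FR} says that \emph{every separable non-Hilbertian Banach space is ergodic}. It was verified for $c_0$ and $\ell^p$, $1\le p<2$, in \cite{FG}, and for spaces without minimal subspaces in \cite{Fe}. Further reductions were obtained in \cite{CRF}. We shall use two general results. The first is due to Cuellar Carrera \cite{Cu}.

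\begin{theor}\label{T:Cu}
A separable Banach space that is not ergodic is \emph{near Hilbert}, that is, it has type $p$ for every $p<2$ and cotype $q$ for every $q>2$.
\end{theor}

A space is \emph{asymptotically Hilbertian} if there is a constant $C$ such that, for each $n$, some closed subspace of finite codimension has all its $n$-dimensional subspaces $C$-isomorphic to $\ell^2_n$. The second result is due to Anisca \cite{An2}.

\begin{theor}\label{T:An}
A separable asymptotically Hilbertian space is either Hilbertian or ergodic.
\end{theor}

For near Hilbert spaces much less is known, even in the presence of symmetry. De Rancourt and Kurka \cite{RK} proved the conjecture for Orlicz sequence spaces, by finding non-Hilbertian asymptotically Hilbertian subspaces in them, and deduced it for the twisted Hilbert spaces of Kalton and Peck. For a non-Hilbertian space $E$, it was shown in \cite{KT2} that $\ell^2(E)$ has a subspace without local unconditional structure. If $E$ also has finite cotype, then $\ell^2(E)$ has infinitely many non-isomorphic subspaces \cite{An1}. As far as we know, the conjecture has remained open both for spaces with a symmetric basis and for the spaces $\ell^2(E)$. We settle these two cases within the following framework.

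\begin{defin}\label{D:dec}
Let $E\ne\{0\}$ be a separable Banach space. Consider a norm on the finitely supported $E$-valued sequences that agrees with the norm of $E$ on each coordinate and is invariant under changes of signs of the coordinates and under insertion of zero coordinates. A space isomorphic to the completion is said to have a \emph{subsymmetric decomposition}. The decomposition is \emph{symmetric} if the norm is also invariant under permutations of the coordinates.
\end{defin}

For $E=\R$ these are the spaces with a subsymmetric or a symmetric basis, respectively. Here is the main result.

\begin{theor}\label{T:main}
Let $X$ be a separable Banach space with a subsymmetric basis or with a symmetric decomposition. Then $X$ is either Hilbertian or ergodic.
\end{theor}

\begin{cor}\label{C:main}
The following spaces are ergodic:

(i) every separable space containing a normalized subsymmetric basic sequence that is not equivalent to the unit vector basis of $\ell^2$;

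(ii) $\ell^2(E)$, for every separable non-Hilbertian Banach space $E$;

(iii) every separable non-Hilbertian rearrangement invariant function space on $[0,1]$ or on $(0,\infty)$.
\end{cor}

The conjecture for arbitrary separable spaces is not settled here. By (ii), however, it holds for every space after one passes to the $\ell^2$-sum.

The starting point of the proof is the method by which Astashkin \cite{As} studied symmetric finite representability of $\ell^p$. He replaces the doubling operator by the shift in a sequence lattice built on dyadic blocks, and tests the shift on geometric sequences with a tent-shaped cut-off. The dyadic lattice goes back to Kalton \cite{Ka}, and the use of approximate eigenvectors to Lemberg's proof of Krivine's theorem \cite{Le}. In Section \ref{S:shift} we attach such a lattice to each vector of a near Hilbert space, and we find one approximate eigenvector that works in all these lattices at once. This yields copies of the whole space $X$ in which a coordinate can be replaced by a Euclidean vector of the same length.

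In Section \ref{S:sph} we formulate a condition (H), which says that sums of Euclidean spaces placed in $X$ in a nearly rotation invariant way are uniformly Euclidean. If (H) holds, we find a non-Hilbertian asymptotically Hilbertian subspace (Section \ref{S:H}) and conclude by Theorem \ref{T:An}, as was done for Orlicz spaces in \cite{RK}. If (H) fails, we construct the spaces $Y_A$ directly and distinguish them by the growth of their local unconditional constants (Section \ref{S:notH}). The lower estimate for these constants adapts the block-diagonal argument of Ketonen \cite{Ke} and Borzyszkowski \cite{Bo}, and the product constructions of \cite{KT1,KT2}. To obtain at the same time a uniform upper estimate on all subspaces of a prescribed dimension, we base the construction on the vertices of a large regular simplex.

\section{Preliminaries.}

\subsection{Words.}
In Sections 2--6, $X$ has a subsymmetric decomposition and carries the invariant norm of Definition \ref{D:dec}. By convexity, multiplying the coordinates by scalars from $[-1,1]$ does not increase the norm. Euclidean norms are denoted by $|\cdot|$, standard unit vectors by $e_k$, and the Banach--Mazur distance by $d$.

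A \emph{word} is a finite sequence $x=(x_1,\dots,x_n)$ of \emph{letters} $x_k\in E$, regarded as an element of $X$. We write $x\oplus y$ for concatenation. For a finite scalar sequence $a=(a_1,\dots,a_l)$ put
$$
x_ka:=(a_1x_k,\dots,a_lx_k),\qquad x\otimes a:=x_1a\oplus\dots\oplus x_na.
$$
Then
\begin{equation}\label{e:emb}
\max_i|a_i|\,\|x\|\le\|x\otimes a\|\le\sum_i|a_i|\,\|x\|.
\end{equation}
The \emph{doubling operator} is $\sigma x:=x\otimes(1,1)$. The word $\sigma^lx$ is a sum of $2^l$ disjointly supported words of norm $\|x\|$. Hence, if $X$ is near Hilbert, for each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{e:ind}
C_\delta^{-1}2^{-\delta l}\|x\|\le 2^{-l/2}\|\sigma^lx\|\le C_\delta2^{\delta l}\|x\|
\end{equation}
for all words $x$ and all $l\ge0$.

For $\eta\ge0$ we write $x\preceq_\eta y$ if
$$
\|w\oplus x\oplus w'\|\le\|w\oplus y\oplus w'\|+\eta\quad\text{for all words }w,w'.
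$$
Such relations can be composed and concatenated, and the errors then add up. They can also be multiplied by a positive scalar, which multiplies the error. We shall use two sources of them:

(W1) $x\preceq_0y$ if $x$ is obtained from $y$ by multiplying letters by scalars from $[-1,1]$ and inserting or deleting zeros. If the decomposition is symmetric, one may also permute the letters.

(W2) $x\preceq_{\|x-y\|}y$ if $x$ and $y$ have the same length.

\subsection{Local unconditional constants.}\label{S:lust}
Let $G$ be a finite-dimensional subspace of a Banach space $Y$. For an operator $A:G\to Y$ put
$$
\mathrm u(A):=\inf\max_{\theta_s=\pm1}\Big\|\sum_s\theta_sA_s\Big\|,
$$
where the infimum is over all finite representations $A=\sum_sA_s$ with operators $A_s:G\to Y$ of rank at most one. The functional $\mathrm u$ is subadditive. An Auerbach basis of the range shows that
\begin{equation}\label{e:rank}
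\mathrm u(A)\le\|A\|\operatorname{rank}A.
\end{equation}
Let $\Lambda(G,Y)$ be the value of $\mathrm u$ on the inclusion $G\to Y$, and let
$$
\Lambda_n(Y):=\sup\{\Lambda(G,Y):\dim G\le n\}.
$$
These are the finite-dimensional versions of the local unconditional constant of Gordon and Lewis \cite{GL}. Clearly,
\begin{equation}\label{e:inv}
\Lambda_n(Y)\le d(Y,Y')\,\Lambda_n(Y'),\qquad n\in\N.
\end{equation}
Also, $\Lambda(G,Y)\ge\Lambda(G,G)$ if $G$ is the range of a norm one projection on $Y$.

\subsection{Gaussian averages.}\label{S:gauss}
Let $\gamma_t$ be independent standard Gaussian variables. Kwapie\'n's theorem \cite{Kw} states that a Banach space $V$ is $C^2$-isomorphic to a Hilbert space if
\begin{equation}\label{e:kw}
C^{-1}\Big(\sum_{t=1}^m\|v_t\|^2\Big)^{1/2}\le\Big(\mathbb E\Big\|\sum_{t=1}^m\gamma_tv_t\Big\|^2\Big)^{1/2}\le C\Big(\sum_{t=1}^m\|v_t\|^2\Big)^{1/2}
\end{equation}
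for all $m$ and all $v_t\in V$. We note two consequences. First, a dense subspace of a non-Hilbertian space contains finite-dimensional subspaces arbitrarily far from Euclidean ones. Second, by compactness of the set of $n$-dimensional spaces, for given $n$ and $C$ there is a single $m$ such that \eqref{e:kw} for this $m$ implies $d(V,\ell^2_n)\le2C^2$ whenever $\dim V=n$.

\begin{lemma}\label{L:points}
Let $\gamma$ be a standard Gaussian vector in $\R^l$ and let $\eta>0$. There are $N\in\N$ and $\omega^1,\dots,\omega^N\in\R^l$ such that:

(a) for every seminorm $p\le|\cdot|$,
$$
\Big|\Big(\frac1N\sum_{s=1}^Np(\omega^s)^2\Big)^{1/2}-\big(\mathbb E\,p(\gamma)^2\big)^{1/2}\Big|\le\eta;
$$

(b) for every orthogonal map $U$ there is a permutation $\pi$ with
$$
\sum_{s=1}^N|U\omega^s-\omega^{\pi(s)}|^2\le4\eta^2N.
$$
\end{lemma}

\begin{proof}
By the law of large numbers, the empirical measures of independent copies of $\gamma$ almost surely converge to the law of $\gamma$ weakly and in second moment. Hence they converge in the quadratic Wasserstein distance \cite[Theorem~6.9]{Vi}. Take points whose empirical measure is within $\eta$ of the law of $\gamma$. Then (a) follows from the triangle inequality in $L^2$.

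By rotation invariance, the empirical measures of $(U\omega^s)$ and $(\omega^s)$ are within $2\eta$ of each other. A doubly stochastic matrix is a convex combination of permutation matrices, so some optimal coupling of these measures is given by a permutation. This is (b).
\end{proof}

\section{A common approximate eigenvector for the shifts in dyadic sequence lattices.}\label{S:shift}

In this section $X$ is near Hilbert. For $k\ge0$ let $\Delta_k$ be the set of the $2^k$ odd multiples of $2^{-k-1}$ in $(0,1)$. Given a finitely supported scalar sequence $c=(c_k)_{k\ge0}$, put
$$
Sc:=\sum_kc_k\chi_{\Delta_k}.
$$
We read $Sc$ as a finite scalar sequence, in the natural order of $\Delta_0\cup\dots\cup\Delta_n$, where $n$ is any sufficiently large integer. The maps $t\mapsto t/2$ and $t\mapsto(t+1)/2$ take $\Delta_k$ onto the two halves of $\Delta_{k+1}$. Hence, up to zero entries,
\begin{equation}\label{e:shift}
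Sc\oplus Sc=S\tau c,\qquad\text{where }\tau c:=(0,c_0,c_1,\dots).
\end{equation}
Every nonzero word $x$ defines a lattice norm $\|c\|_x:=\|x\otimes Sc\|$, for which $\|e_k\|_x=\|\sigma^kx\|$.

\begin{lemma}\label{L:eig}
For each $\eps>0$ there is a finitely supported $c\ne0$ such that
$$
\|2^{-1/2}\tau c-c\|_x\le\eps\|c\|_x\quad\text{for all words }x.
$$
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $2^\delta-1\le\eps/2$. For $n\in\N$ let $c_k=2^{-k/2-\delta|k-n|}$ if $0\le k\le2n$, and $c_k=0$ otherwise. Coordinatewise,
$$
|2^{-1/2}\tau c-c|\le(2^\delta-1)c+2^{-\delta n}\big(e_0+2^{-(2n+1)/2}e_{2n+1}\big).
$$
Put $\nu_k=2^{-k/2}\|e_k\|_x$. Then $\nu_n\le\|c\|_x$, and \eqref{e:ind} gives $\nu_k\le C_{\delta/2}2^{\delta|k-n|/2}\nu_n$ for all $k$. Therefore
$$
\|2^{-1/2}\tau c-c\|_x\le\Big(\frac\eps2+2C_{\delta/2}2^{-\delta(n-1)/2}\Big)\|c\|_x.
$$
It suffices to take $n$ large, and this choice does not depend on $x$.
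\end{proof}

Let $c^j$ be the sequence given by Lemma \ref{L:eig} for $\eps=2^{-j}$, and put $u_j=Sc^j$. A \emph{graded word} is a word $z=(z_1,\dots,z_n)$ whose letters carry labels $j_1\le\dots\le j_n$ from $\N$. Its \emph{level} is $j_1$. We set
$$
Rz:=z_1u_{j_1}\oplus\dots\oplus z_nu_{j_n},\qquad[z]:=\|Rz\|.
$$
For fixed labels, $R$ is linear and $[\,\cdot\,]$ is a norm on $E^n$, invariant under changes of signs of the letters. Sums and linear spaces of graded words always refer to a common sequence of labels. When a letter is replaced by several letters, as in $z\otimes a$, the new letters inherit its label.

\begin{prop}\label{P:split}
For all $D\in\N$ and $\eps>0$ there is $j$ with the following property. Let $z$ be a graded word of level at least $j$, and let $z'$ be obtained by replacing each letter $z_k$ by $z_ka^k$, where $a^k\in\R^D$ and $|a^k|=1$. Then
$$
\tfrac12Rz\preceq_{\eps[z]}Rz'\preceq_{\eps[z]}2Rz.
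$$
In particular, if the level of $z$ is large enough in terms of $D$, then
\begin{equation}\label{e:three}
\tfrac13|a|\,[z]\le[z\otimes a]\le3|a|\,[z],\qquad a\in\R^D.
\end{equation}
\end{prop}

\begin{proof}
A \emph{splitting} of a graded word $y$ replaces some of its letters $y_k$ by the pairs $(2^{-1/2}y_k,2^{-1/2}y_k)$. Let $\tilde y$ be a splitting of a word $y$ of level at least $j$, and let $x^i$ be the word formed by the split letters with label $i$. By \eqref{e:shift}, we can insert zeros in $R\tilde y$ and $Ry$ so that their difference is, up to zero letters, the concatenation of the words $x^i\otimes S(2^{-1/2}\tau c^i-c^i)$. By Lemma \ref{L:eig}, its norm is at most
$$
\sum_{i\ge j}2^{-i}\|x^i\otimes u_i\|\le2^{1-j}[y].
$$
By (W2) and iteration, if $\tilde y$ arises from $y$ by at most $l$ successive splittings, then
\begin{equation}\label{e:iter}
R\tilde y\preceq_\eta Ry\preceq_\eta R\tilde y,\qquad\eta=\big((1+2^{1-j})^l-1\big)[y].
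\end{equation}

Fix $L$ with $2^L\ge4D$. For a unit vector $a\in\R^D$, round each $|a_i|$ down and up within the set $\{0\}\cup\{2^{-l/2}:0\le l\le L\}$. The resulting vectors $a^-$ and $a^+$ satisfy
$$
|a^-|^2\ge\tfrac12(1-D2^{-L})\ge\tfrac14,\qquad|a^+|^2\le2+D2^{-L}\le4.
$$
Define $z^\pm$ like $z'$, with $(a^k)^\pm$ in place of $a^k$. Then $Rz^-\preceq_0Rz'\preceq_0Rz^+$ and $[z^\pm]\le D[z]$.

At most $L$ splittings turn $z^\pm$, up to zeros, into a word in which each $z_k$ is replaced by $2^L|(a^k)^\pm|^2$ copies of $2^{-L/2}z_k$. This number is at least $2^{L-2}$ for $z^-$ and at most $2^{L+2}$ for $z^+$. On the other hand, $L-2$ splittings of all letters of $z/2$ give exactly $2^{L-2}$ such copies, and $L+2$ splittings of all letters of $2z$ give exactly $2^{L+2}$. Thus (W1) and \eqref{e:iter} yield $\frac12Rz\preceq_\eta Rz^-$ and $Rz^+\preceq_\eta2Rz$ with
$$
\eta=(D+2)\big((1+2^{1-j})^{L+2}-1\big)[z].
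$$
This is at most $\eps[z]$ for large $j$. Taking $\eps=1/6$ gives \eqref{e:three}.
\end{proof}

\section{Spherical systems and a contraction principle.}\label{S:sph}

For $\xi=(\xi_1,\dots,\xi_m)\in(\R^D)^m$ put $|\xi|_\infty=\max_t|\xi_t|$. With a linear map $J$ from $(\R^D)^m$ to the words of some fixed length we associate the seminorm
$$
\rho_J(b):=\|J(b_1e_1,\dots,b_me_1)\|,\qquad b\in\R^m.
$$

\begin{defin}
The map $J$ is a \emph{spherical $(m,D,\eps)$-system} if $\rho_J(e_t)=1$ for $1\le t\le m$, and
$$
J\xi'\preceq_{\eps|\xi|_\infty}4J\xi\quad\text{whenever }|\xi'_t|\le|\xi_t|\text{ for all }t.
$$
\end{defin}

\begin{lemma}\label{L:contr}
Let $J_\nu$ be spherical $(m_\nu,D_\nu,\eps_\nu)$-systems, $1\le\nu\le h$, with $\sum_\nu\eps_\nu\le1/8$. If $|\zeta^\nu_t|\le|\xi^\nu_t|$ for all $\nu$ and $t$, then
$$
\|J_1\zeta^1\oplus\dots\oplus J_h\zeta^h\|\le5\,\|J_1\xi^1\oplus\dots\oplus J_h\xi^h\|.
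$$
\end{lemma}

\begin{proof}
Apply the definition to $\xi^\nu$ and to the vector whose only nonzero component is $|\xi^\nu|_\infty e_1$, placed where $|\xi^\nu_t|$ is maximal. We get $|\xi^\nu|_\infty\le4\|J_\nu\xi^\nu\|+\eps_\nu|\xi^\nu|_\infty$, so $|\xi^\nu|_\infty\le8\|J_\nu\xi^\nu\|$. Now concatenate the relations $J_\nu\zeta^\nu\preceq_{\eps_\nu|\xi^\nu|_\infty}4J_\nu\xi^\nu$. The total error is at most $\max_\nu\|J_\nu\xi^\nu\|$, which does not exceed the norm of the concatenation.
\end{proof}

The proof of Theorem \ref{T:main} depends on whether $X$ satisfies the following condition.

\smallskip
(H) \emph{There is $K\ge1$ such that for each $m$ one can find $D\in\N$ and $\eps>0$ with
$$
K^{-1}|b|\le\rho_J(b)\le K|b|
$$
for all spherical $(m,D,\eps)$-systems $J$ and all $b\in[0,\infty)^m$.}

\section{Asymptotically Hilbertian subspaces under condition (H).}\label{S:H}

In this section $X$ is near Hilbert and satisfies (H) with a constant $K$.

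\begin{lemma}\label{L:disj}
For each $m$ there is $j$ such that disjointly supported graded words $v_1,\dots,v_m$ of level at least $j$ satisfy
$$
K^{-1}\Big(\sum_t[v_t]^2\Big)^{1/2}\le\Big[\sum_tv_t\Big]\le K\Big(\sum_t[v_t]^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
We may discard zero words and normalize the others. So let $[v_t]=1$; we have to estimate $[\sum_tb_tv_t]$ for $b_t\ge0$. Take $D$ and $\eps$ from (H) and define
$$
J\xi=R\Big(\sum_tv_t\otimes\xi_t\Big).
$$
Then $\rho_J(b)=[\sum_tb_tv_t]$. By disjointness, $\sum_tv_t\otimes\xi_t$ is obtained from $z=\sum_t|\xi_t|v_t$ as in Proposition \ref{P:split}, and $[z]\le m|\xi|_\infty$. Apply that proposition with $\eps/(5m)$ in place of $\eps$. If the level is large and $|\xi'_t|\le|\xi_t|$ for all $t$, then with $\eta=\eps|\xi|_\infty/5$ we obtain
$$
J\xi'\preceq_\eta2R\Big(\sum_t|\xi'_t|v_t\Big)\preceq_02R\Big(\sum_t|\xi_t|v_t\Big)\preceq_{4\eta}4J\xi.
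$$
Thus $J$ is a spherical $(m,D,\eps)$-system, and (H) applies.
\end{proof}

\begin{lemma}\label{L:loc}
Suppose that $E=\R$ or that the decomposition is symmetric. There is a constant $C$ such that, for each $n$, every $n$-dimensional space $V$ of graded words of sufficiently large level, with the norm $[\,\cdot\,]$, satisfies $d(V,\ell^2_n)\le C$.
\end{lemma}

\begin{proof}
Let first $E=\R$. Take an Auerbach basis $x_1,\dots,x_n$ of $V$, and let $y$ be the sum of the coordinatewise moduli of these vectors, so that $[y]\le n$. Partition the support of $y$ into sets on which each ratio $x_i/y$ oscillates by at most $1/(3n^2)$. The number of sets needed is bounded in terms of $n$. The restrictions of $y$ to these sets span a space that contains vectors $\tilde x_i$ with $[x_i-\tilde x_i]\le1/(3n)$. The map $x_i\mapsto\tilde x_i$ differs from the inclusion of $V$ by at most $1/3$ in norm. Hence, for large levels, Lemma \ref{L:disj} gives $d(V,\ell^2_n)\le2K^2$.

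Now let the decomposition be symmetric. By Subsection \ref{S:gauss}, it suffices to prove, for each fixed $m$ and all large levels, that \eqref{e:kw} holds in $V$ with the constant $12K^2$. By continuity, we may assume that $v_1,\dots,v_m\in V$ are nonzero. Take $D$ and $\eps$ from (H), and put
$$
\eta=\min\Big\{\frac\eps{36m},\frac1{12K^2}\Big\}.
$$
Let $\omega^1,\dots,\omega^N\in(\R^D)^m$ be given by Lemma \ref{L:points}. Assume that the level is so large that \eqref{e:three} holds for $a\in\R^N$ and that Lemma \ref{L:disj} applies to $N$ words.

For $a\in\R^D$ let $g_t(a)=(\langle a,\omega^s_t\rangle)_{s=1}^N$, and put $\lambda_t=[v_t\otimes g_t(e_1)]$. By Lemma \ref{L:points}(a), $\frac12\sqrt N\le|g_t(e_1)|\le2\sqrt N$. Hence
\begin{equation}\label{e:lam}
\tfrac16\sqrt N\,[v_t]\le\lambda_t\le6\sqrt N\,[v_t].
\end{equation}
We claim that
$$
J\xi:=R\Big(\sum_t\lambda_t^{-1}v_t\otimes g_t(\xi_t)\Big)
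$$
is a spherical $(m,D,\eps)$-system. The normalization is clear. By convexity of the norm, it is enough to consider $\xi'_t=U_t\xi_t$ with orthogonal maps $U_t$. Apply Lemma \ref{L:points}(b) to $U_1^*\oplus\dots\oplus U_m^*$. We obtain a single permutation $\pi$ such that
$$
|g_t(\xi'_t)-g_t(\xi_t)\circ\pi|\le2\eta\sqrt N\,|\xi_t|,\qquad1\le t\le m.
$$
By \eqref{e:three} and \eqref{e:lam}, the word $J\xi'$ differs from a permutation of $J\xi$ by at most $36m\eta|\xi|_\infty\le\eps|\xi|_\infty$ in norm. The claim follows from (W1) and (W2).

Put $v=\sum_tv_t\otimes g_t(e_1)$ and $\Sigma=(\sum_t[v_t]^2)^{1/2}$. Condition (H) with $b=(\lambda_t)$, together with \eqref{e:lam}, gives
$$
(6K)^{-1}\sqrt N\,\Sigma\le[v]\le6K\sqrt N\,\Sigma.
$$
Moreover, $v$ is the sum of the $N$ disjointly supported graded words $\big(\sum_t\langle e_1,\omega^s_t\rangle v_t\big)\otimes e_s$. Define $p(\omega)=[\sum_t\langle e_1,\omega_t\rangle v_t]/\Sigma$. Then Lemma \ref{L:disj} yields
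$$
\frac1{6K^2}\le\Big(\frac1N\sum_sp(\omega^s)^2\Big)^{1/2}\le6K^2.
$$
Since $p\le|\cdot|$ and $\eta\le1/(12K^2)$, Lemma \ref{L:points}(a) gives \eqref{e:kw} with the constant $12K^2$.
\end{proof}

\begin{prop}\label{P:H}
Let $X$ be a non-Hilbertian near Hilbert space with a subsymmetric basis or a symmetric decomposition. If $X$ satisfies {\rm(H)}, it contains a non-Hilbertian asymptotically Hilbertian subspace.
\end{prop}

\begin{proof}
By \eqref{e:emb}, the map $x\mapsto x\otimes u_j$ is an isomorphic embedding of $X$ into itself. So there is a finite-dimensional space $G_j$ of words of a fixed length such that $G_j\otimes u_j$ is at distance at least $j$ from the Euclidean space of the same dimension. Place the spaces $G_j\otimes u_j$ on successive intervals of coordinates, and let $W$ be their closed span. Then $W$ is not Hilbertian.

The spaces with indices $i\ge j$ span a closed subspace of finite codimension in $W$. Every finite-dimensional subspace of their algebraic span has the form $R(V)$, where $V$ is a space of graded words of level at least $j$. By Lemma \ref{L:loc} and density, $W$ is asymptotically Hilbertian.
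\end{proof}

\section{A family of non-isomorphic subspaces when condition (H) fails.}\label{S:notH}

Here $X$ is an arbitrary space with a subsymmetric decomposition.

For $r\ge3$ let $H_r=\{z\in\R^r:\sum_iz_i=0\}$. Let $f_1,\dots,f_r$ be the normalized orthogonal projections of the unit vectors onto $H_r$. Then $\langle f_i,f_l\rangle=-1/(r-1)$ for $i\ne l$, the only linear relation among the $f_i$ is $\sum_if_i=0$, and
\begin{equation}\label{e:frame}
\sum_{i=1}^r\langle z,f_i\rangle^2=\frac r{r-1}|z|^2,\qquad z\in H_r.
\end{equation}
Denote by $Q_i$ the orthogonal projection in $H_r$ with kernel $\R f_i$. The next lemma shows that the seminorms $|Q_i\,\cdot\,|$ have a common unconditional structure on each subspace of small dimension, but not on all of $H_r$.

\begin{lemma}\label{L:simplex}
{\rm(a)} Let $G\subset H_r$ be a subspace with $8\dim G\le r-1$. The identity of $H_r$ is a finite sum of rank one operators $B_s$ such that, for all signs $\theta_s$,
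$$
\Big|Q_i\sum_s\theta_sB_sz\Big|\le2|Q_iz|,\qquad z\in G,\quad1\le i\le r.
$$

{\rm(b)} There is $\kappa_r>0$ with the following property. If the identity of $H_r$ is a finite sum of operators $B_s$ of rank at most one, then $|Q_i\sum_s\theta_sB_sf_i|\ge\kappa_r$ for some $i$ and some signs $\theta_s$.
\end{lemma}

\begin{proof}
(a) Let $P$ be the orthogonal projection onto $G$, and let $I=\{i:|Pf_i|^2>1/2\}$. By \eqref{e:frame}, $\sum_i|Pf_i|^2\le2\dim G$, so $\operatorname{card}I\le(r-1)/2$. The eigenvalues of the Gram matrix of $(f_i)_{i\in I}$ lie between $(r-\operatorname{card}I)/(r-1)$ and $r/(r-1)$, and the ratio of these bounds is at most $2$.

Complete $(f_i)_{i\in I}$ to a basis of $H_r$ by an orthonormal basis of its orthogonal complement, and let $B_s$ be the coordinate projections. Every operator $T=\sum_s\theta_sB_s$ has norm at most $\sqrt2$. For $i\in I$ we have $Tf_i=\pm f_i$, so $Q_iT=Q_iTQ_i$ and the estimate follows. For $i\notin I$ and $z\in G$,
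$$
|Q_iz|^2=|z|^2-\langle z,Pf_i\rangle^2\ge|z|^2/2,
$$
whence $|Q_iTz|\le\sqrt2|z|\le2|Q_iz|$.

(b) Put $p(B)=\sum_i|Q_iBf_i|$. If $p(B)=0$, every $f_i$ is an eigenvector of $B$. The relation $\sum_if_i=0$ then forces $B$ to be scalar. Since $\dim H_r\ge2$, compactness gives $\kappa>0$ such that $p(B)\ge\kappa\|B\|$ for all $B$ of rank at most one. As $\sum_s\|B_s\|\ge1$, we have $\sum_s|Q_iB_sf_i|\ge\kappa/r$ for some $i$. For one of the $r$ coordinates, the moduli of this coordinate of the vectors $Q_iB_sf_i$ add up to at least $\kappa/r^2$. Choosing the corresponding signs, we get the assertion with $\kappa_r=\kappa/r^2$.
\end{proof}

Let $J$ be a spherical $(m,D,\eps)$-system with $D=rm^{r-1}$ and $r\eps\le1/8$. Put $\Gamma=\{1,\dots,m\}^r$. For $y=(y_k)_{k\in\Gamma}\in H_r^\Gamma$ and $1\le i\le r$, define $\Phi_iy\in(\R^D)^m$ by
$$
(\Phi_iy)_t:=(Q_iy_k)_{k\in\Gamma,\,k_i=t},\qquad1\le t\le m,
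$$
and set
$$
\Psi y:=J\Phi_1y\oplus\dots\oplus J\Phi_ry.
$$
The map $J$ is injective by the proof of Lemma \ref{L:contr}, and the kernels of the $Q_i$ intersect trivially. So $\Psi$ is injective. We denote its range by $F(r,J)$ and identify it with $H_r^\Gamma$, writing $\|y\|=\|\Psi y\|$. By Lemma \ref{L:contr},
\begin{equation}\label{e:mono}
|Q_iy'_k|\le|Q_iy_k|\ \text{ for all }i,k\quad\Longrightarrow\quad\|y'\|\le5\|y\|.
\end{equation}

\begin{lemma}\label{L:bad}
Suppose that {\rm(H)} fails. For all $r\ge3$, $0<\eps\le1/(8r)$ and $M>0$ there are $m$ and a spherical $(m,rm^{r-1},\eps)$-system $J$ such that $F=F(r,J)$ satisfies $\Lambda(F,F)\ge M$.
\end{lemma}

\begin{proof}
Let $K\ge1$ be arbitrary. Since (H) fails, there is $m$ for which the inequalities in (H) are violated for every choice of $D$ and $\eps$. In particular, there are a spherical $(m,rm^{r-1},\eps)$-system $J$ and $b\in[0,\infty)^m$ with $|b|=1$ such that $\rho=\rho_J$ satisfies
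$$
\rho(b)>K\qquad\text{or}\qquad\rho(b)<1/K.
$$
Represent the identity of $F$ as $\sum_sA_s$, where $A_sy=\varphi_s(y)z_s$, and let $L=\max\|\sum_s\pm A_s\|$. We show that $L\ge c\kappa_rK/r^2$ with an absolute constant $c>0$. Taking $K$ large then proves the lemma.

Let $P_k$, $k\in\Gamma$, be the coordinate projections of $H_r^\Gamma$. For a choice of signs $\alpha=(\alpha_k)$, the operator $P_\alpha=\sum_k\alpha_kP_k$ has norm at most $5$, by \eqref{e:mono}. Let $\alpha,\beta$ be independent random choices of signs. The Cauchy--Schwarz inequality and the Khintchine inequality in $L^1$, with the constant $\sqrt3$, give for $y\in F$ and $y^*\in F^*$
\begin{equation}\label{e:khin}
\begin{split}
\sum_{s,k}|\varphi_s(P_ky)|\,|y^*(P_kz_s)|
&\le3\,\mathbb E\sum_s|\varphi_s(P_\alpha y)|\,|y^*(P_\beta z_s)|\\
&\le75L\,\|y\|\,\|y^*\|.
\end{split}
\end{equation}

For each $k$, the operators $P_kA_sP_k$ decompose the identity of the $k$-th copy of $H_r$. By Lemma \ref{L:simplex}(b), there are an index $i(k)$ and signs $\theta_{k,s}$ such that $T_k=\sum_s\theta_{k,s}P_kA_sP_k$ satisfies
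$$
|Q_{i(k)}T_kf_{i(k)}|\ge\kappa_r.
$$
By \eqref{e:khin}, the block-diagonal operator $T=\sum_kT_k$ has norm at most $75L$.

Let $\Gamma_i=\{k:i(k)=i\}$. For a nonnegative scalar family $a=(a_k)$ supported in $\Gamma_i$, define $M_la\in\R^m$, $1\le l\le r$, by
$$
(M_la)_t=\Big(\sum_{k:\,k_l=t}a_k^2\Big)^{1/2}.
$$
Test $T$ on $y=(a_kf_i)_{k\in\Gamma}$. Since $\Phi_iy=0$, Lemma \ref{L:contr} gives
$$
\|y\|\le5\sum_{l\ne i}\rho(M_la),\qquad\kappa_r\,\rho(M_ia)\le5\|J\Phi_iTy\|\le5\|Ty\|.
$$
Thus, with an absolute constant $C$,
\begin{equation}\label{e:test}
\kappa_r\,\rho(M_ia)\le CL\sum_{l\ne i}\rho(M_la).
\end{equation}
For any probability measure $\mu$ on $\{1,\dots,m\}$, some $\Gamma_i$ has $\mu^{\otimes r}$-measure at least $1/r$. We choose $\mu$ according to the two cases.

\emph{Case 1: $\rho(b)>K$.} Let $(b^*_t)$ be a functional of norm one with respect to $\rho$ such that $\sum_tb^*_tb_t=\rho(b)$. Let $\mu$ be proportional to $(\max\{b^*_tb_t,0\})_t$. Then
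$$
\rho(b\chi_B)\ge\mu(B)\rho(b)\quad\text{for all }B\subset\operatorname{supp}\mu.
$$
Take $i$ with $\mu^{\otimes r}(\Gamma_i)\ge1/r$. By Fubini's theorem, we can fix the coordinates $k_l$, $l\ne i$, so that the set $B$ of those $k_i\in\operatorname{supp}\mu$ for which $k\in\Gamma_i$ has $\mu(B)\ge1/r$. Put $a_k=b_{k_i}$ at these points $k$, and $a_k=0$ elsewhere. Then $M_ia=b\chi_B$. For $l\ne i$, the vector $M_la$ has at most one nonzero coordinate, and this coordinate is at most $1$. So \eqref{e:test} gives $\kappa_rK/r\le CLr$.

\emph{Case 2: $\rho(b)<1/K$.} Let $\mu(\{t\})=b_t^2$. There are $i$ and $t$ such that the section of $\Gamma_i$ by the hyperplane $k_i=t$ has $\mu^{\otimes(r-1)}$-measure at least $1/r$. Put $a_k=\prod_{l\ne i}b_{k_l}$ on this section, and $a_k=0$ elsewhere. Then $M_ia$ is a multiple of $e_t$, and $\rho(M_ia)\ge r^{-1/2}$. For $l\ne i$ we have $M_la\le b$ coordinatewise, so $\rho(M_la)\le5/K$ by Lemma \ref{L:contr}. Now \eqref{e:test} gives $\kappa_rr^{-1/2}\le5CLr/K$.

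In both cases $L\ge\kappa_rK/(5Cr^2)$.
\end{proof}

\begin{prop}\label{P:notH}
A space with a subsymmetric decomposition for which {\rm(H)} fails is ergodic.
\end{prop}

\begin{proof}
Put $n_0=1$. Given $n_{j-1}$, let $r_j=8n_{j-1}+1$ and $\eps_j=2^{-j-3}/r_j$. Lemma \ref{L:bad}, applied with these parameters, gives a space $F_j=F(r_j,J_j)$ with
$$
\Lambda(F_j,F_j)\ge jn_{j-1}.
$$
Set $n_j=n_{j-1}+\dim F_j$ and continue. Note that $\sum_jr_j\eps_j=1/8$.

Place $F_1,F_2,\dots$ on successive intervals of coordinates, leaving one free coordinate before each interval. Fix $e\in E\setminus\{0\}$, and let $U$ be the closed span of the copies of $e$ in the free coordinates. The space $U$ has a subsymmetric basis, so it is isomorphic to $U\oplus\R$. For $A\subset\N$ let $Y_A$ be the closed span of $U$ and the spaces $F_j$, $j\in A$.

For every open set $O\subset X$, the set $\{A:Y_A\cap O\ne\varnothing\}$ is open in $2^{\N}$. Hence the map $A\mapsto Y_A$ is Borel. Since $U$ is complemented in each $Y_A$, the spaces $Y_A$ and $Y_B$ are isomorphic when $A\triangle B$ is finite.

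For the converse we prove that
\begin{equation}\label{e:growth}
\Lambda_{n_j}(Y_A)\ge jn_{j-1}\ \text{ if }j\in A,\qquad
\Lambda_{n_j}(Y_A)\le n_{j-1}+12\ \text{ if }j\notin A.
\end{equation}
The first inequality holds because $F_j$ is the range of a norm one projection on $Y_A$.

Let $j\notin A$, and let $G\subset Y_A$ with $\dim G\le n_j$. Choose $h>j$ so large that the projection onto the coordinates lying beyond the interval of $F_h$ has norm at most $1/n_j$ on $G$. The inclusion $G\to Y_A$ is the sum of the following four contractive coordinate projections, restricted to $G$.

The first is the projection just mentioned. By \eqref{e:rank}, its $\mathrm u$-norm is at most $1$. The second is the projection onto the first $h$ free coordinates. Splitting it into single coordinates shows that its $\mathrm u$-norm is at most $1$. The third is the projection onto the sum of the spaces $F_l$ with $l<j$, $l\in A$. By \eqref{e:rank}, its $\mathrm u$-norm is at most $n_{j-1}$.

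The fourth is the projection onto the sum of the spaces $F_l$ with $j<l\le h$, $l\in A$. For such $l$, let $\pi_{l,k}:G\to H_{r_l}$ take the $k$-th component of the $F_l$-part of a vector. Then
$$
8\dim\pi_{l,k}(G)\le8n_j\le r_l-1.
$$
So Lemma \ref{L:simplex}(a) applies to $\pi_{l,k}(G)$ and gives rank one operators $B_{l,k,s}$. We regard $B_{l,k,s}\pi_{l,k}$ as an operator into the $k$-th component of $F_l$. These operators have rank at most one and add up to the fourth projection. If they are added with arbitrary signs, each of the numbers $|Q_i\pi_{l,k}g|$, $g\in G$, increases by a factor of at most $2$. Apply Lemma \ref{L:contr} simultaneously to all the copies of the systems $J_l$ involved. We see that every such signed sum has norm at most $10$. This proves \eqref{e:growth}.

If $A\setminus B$ is infinite, then \eqref{e:inv} and \eqref{e:growth} give $d(Y_A,Y_B)\ge j/13$ for infinitely many $j$. Hence $Y_A$ and $Y_B$ are not isomorphic. The same argument applies if $B\setminus A$ is infinite.
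\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $X$ be non-Hilbertian. By Theorem \ref{T:Cu}, we may assume that $X$ is near Hilbert. If (H) holds, then $X$ has an ergodic subspace by Proposition \ref{P:H} and Theorem \ref{T:An}. If (H) fails, then $X$ is ergodic by Proposition \ref{P:notH}.
\end{proof}

\section{Applications to sequence spaces and rearrangement invariant function spaces.}

In the two subsections below we prove Corollary \ref{C:main}.

\subsection{Scalar and vector-valued sequence spaces.}
Every normalized unconditional basis of a Hilbertian space is equivalent to the unit vector basis of $\ell^2$. So the sequence in (i) spans a non-Hilbertian space, which is ergodic by Theorem \ref{T:main}. This covers all non-Hilbertian separable Lorentz and Orlicz sequence spaces; for the latter it recovers the theorem of \cite{RK}.

The natural decomposition of $\ell^2(E)$ is symmetric, and $\ell^2(E)$ contains $E$. This gives (ii). As a consequence, a separable Banach space $E$ is Hilbertian if and only if $\ell^2(E)$ has fewer than continuum many pairwise non-isomorphic closed subspaces.

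\subsection{Function spaces.}
Let $X$ be a separable rearrangement invariant space on $(0,\infty)$, and let $E$ consist of the functions in $X$ supported in $(0,1)$. The norm of $X$ is order continuous, so the functions with bounded support are dense. The restrictions to the intervals $(k-1,k)$, $k\in\N$, therefore form a symmetric decomposition, and Theorem \ref{T:main} applies.

Finally, let $X$ be a separable rearrangement invariant space on $[0,1]$ that is not ergodic. By Theorem \ref{T:Cu}, $X$ is near Hilbert, so its Boyd indices are those of $L^2$. A rearrangement invariant space on $[0,1]$ with non-trivial Boyd indices is isomorphic to a rearrangement invariant space on $(0,\infty)$. This is a theorem of Johnson, Maurey, Schechtman and Tzafriri; see \cite[Theorem~2.f.1]{LT}. By the preceding paragraph, $X$ is Hilbertian. This proves (iii).

\begin{thebibliography}{99}

\bibitem{An1} R. Anisca, \emph{Unconditional decompositions in subspaces of $\ell_2(X)$}, Positivity \textbf{8} (2004).

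\bibitem{An2} R. Anisca, \emph{The ergodicity of weak Hilbert spaces}, Proc. Amer. Math. Soc. \textbf{138} (2010).

\bibitem{As} S. V. Astashkin, \emph{Symmetric finite representability of $\ell^p$-spaces in rearrangement invariant spaces on $(0,\infty)$}, arXiv preprint, April 2021.

\bibitem{Bo} A. Borzyszkowski, \emph{Unconditional decompositions and local unconditional structures in some subspaces of $L_p$, $1\le p<2$}, Studia Math. \textbf{76} (1983).

\bibitem{Cu} W. Cuellar Carrera, \emph{Non-ergodic Banach spaces are near Hilbert}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem{CRF} W. Cuellar Carrera, N. de Rancourt and V. Ferenczi, \emph{Local Banach-space dichotomies and ergodic spaces}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem{Fe} V. Ferenczi, \emph{Minimal subspaces and isomorphically homogeneous sequences in a Banach space}, Israel J. Math. \textbf{156} (2006).

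\bibitem{FG} V. Ferenczi and E. M. Galego, \emph{Some equivalence relations which are Borel reducible to isomorphism between separable Banach spaces}, Israel J. Math. \textbf{152} (2006).

\bibitem{FR} V. Ferenczi and C. Rosendal, \emph{Ergodic Banach spaces}, Adv. Math. \textbf{195} (2005).

\bibitem{GL} Y. Gordon and D. R. Lewis, \emph{Absolutely summing operators and local unconditional structures}, Acta Math. \textbf{133} (1974).

\bibitem{Go} W. T. Gowers, \emph{A new dichotomy for Banach spaces}, Geom. Funct. Anal. \textbf{6} (1996).

\bibitem{Ka} N. J. Kalton, \emph{Calder\'on couples of rearrangement invariant spaces}, Studia Math. \textbf{106} (1993).

\bibitem{Ke} T. Ketonen, \emph{On unconditionality in $L_p$ spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes \textbf{35} (1981).

\bibitem{KT1} R. Komorowski and N. Tomczak-Jaegermann, \emph{Banach spaces without local unconditional structure}, Israel J. Math. \textbf{89} (1995); erratum, ibid. \textbf{105} (1998).

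\bibitem{KT2} R. Komorowski and N. Tomczak-Jaegermann, \emph{Subspaces of $\ell_2(X)$ and ${\rm Rad}(X)$ without local unconditional structure}, Studia Math. \textbf{149} (2002).

\bibitem{Kw} S. Kwapie\'n, \emph{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math. \textbf{44} (1972).

\bibitem{Le} H. Lemberg, \emph{Nouvelle d\'emonstration d'un th\'eor\`eme de J.-L. Krivine sur la finie repr\'esentation de $l_p$ dans un espace de Banach}, Israel J. Math. \textbf{39} (1981).

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II. Function Spaces}, Springer, Berlin, 1979.

\bibitem{RK} N. de Rancourt and O. Kurka, \emph{The ergodicity of Orlicz sequence spaces}, arXiv preprint, 2025.

\bibitem{Vi} C. Villani, \emph{Optimal Transport. Old and New}, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
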